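\documentclass[letterpaper, 11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=32mm, right=32mm, bottom=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathbf{P}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\ft}{\widehat}
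\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1 \rangle}

\begin{document}

\title[A short proof for the hyperbolic sine-Gordon equation]
{A short proof of local well-posedness for the two-dimensional
hyperbolic stochastic sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Oh, Robert, Sosoe, and Wang
that the renormalized hyperbolic stochastic sine-Gordon equation on $\T^2$
is locally well-posed for every $\be^2>0$.
We construct the imaginary Gaussian multiplicative chaos as a multiplication
operator from $H^\al$ to $H^{-\al}$, using only its second moment and the
fact that its truncations have deterministic modulus.
The energy estimate and Gronwall's inequality then give convergence of the
truncated dynamics, up to a deterministic time that does not depend on the
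initial data.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Stochastic sine-Gordon equation}

This note concerns the Cauchy problem
\begin{equation}\label{SSG}
\begin{cases}
\dt^2 u + (1-\Delta) u + \g \sin(\be u) = \xi\\
(u, \dt u)|_{t=0} = (u_0,u_1)
\end{cases}
\end{equation}
for a real-valued unknown on $\R_+\times\T^2$, where $\T^2=(\R/2\pi\Z)^2$,
$\be\in\R\setminus\{0\}$, and $\xi$ is a space-time white noise.
Already for $\g=0$ the solution is not a function, so the nonlinearity has to
be renormalized. Oh, Robert, Sosoe, and Wang \cite[Theorem~1.2]{ORSW} proved
that, with a time-dependent renormalization, \eqref{SSG} is locally
well-posed for every $\be$. Their work followed that of Gubinelli, Koch, and
Oh \cite{GKO} on polynomial nonlinearities, and that of Hairer and Shen
\cite{HS} and Chandra, Hairer, and Shen \cite{CHS} on the parabolic model.

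The proof in \cite{ORSW} has two parts. The first places the imaginary
Gaussian multiplicative chaos in $W^{-\al,\infty}$ by estimating its moments
of all orders. It uses two-sided pointwise bounds on truncated Green's
functions, the asymptotics of Bessel kernels, and a charge cancellation
inequality going back to \cite{HS}. The second is a contraction argument up
to a stopping time. It uses interpolated inhomogeneous Strichartz estimates,
product estimates of positive and negative order, and the fractional chain
rule in $L^p$.

Later work has concentrated on the damped equation. For $\be^2<2\pi$,
invariant Gibbs dynamics were constructed in \cite{ORSW2}, and Gubinelli,
Hairer, Oh, and Zine \cite[Appendix~A]{GHOZ} proved pathwise global
well-posedness. Zine \cite{Zine} went beyond $\be^2=2\pi$. These papers also
start from an $L^\infty$-based bound on the chaos, obtained from its high
moments as in \cite{HS, ORSW}. See \cite{LRV, JSW} for the general theory of
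this object.

Our purpose is to prove the theorem of \cite{ORSW} with none of the tools
just listed. The whole argument is in Sections~\ref{SEC:2} and~\ref{SEC:3}.

\subsection{The renormalized nonlinearity as an operator}

Put $\jb{n}=(1+|n|^2)^{1/2}$ and
\[
S(t)=\frac{\sin(t\jb{\nabla})}{\jb{\nabla}},
\qquad
\I F(t)=\int_0^t S(t-t')F(t')\,dt'.
\]
The stochastic convolution $\Psi=\I\xi$ is the Fourier series
\begin{equation}\label{Psi}
\Psi(t,x)=\frac1{2\pi}\sum_{n\in\Z^2}e^{in\cdot x}
\int_0^t\frac{\sin((t-t')\jb{n})}{\jb{n}}\,dB_n(t').
\end{equation}
The complex Brownian motions $B_n$ satisfy $\E|B_n(t)|^2=t$ and are
independent apart from the relation $B_{-n}=\overline{B_n}$.
Fix an even, non-negative $\chi\in C_c^\infty(\R^2)$ that is supported in the
unit ball and equals $1$ on the ball of radius $\frac12$. For $N\in\N$, let
$\PP_N$ be the Fourier multiplier with symbol $\chi_N(n)=\chi(n/N)$, and set
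\[
\Psi_N=\PP_N\Psi,\qquad
\g_N(t)=e^{\frac{\be^2}{2}\E[\Psi_N(t,x)^2]},\qquad
\Theta_N=\g_N e^{i\be\Psi_N}.
\]
The function $\Theta_N$ is the truncated imaginary Gaussian multiplicative
chaos.

The equation uses $\Theta_N$ only by multiplying it with another function, so
we measure it in an operator norm. For $\al>0$, let $\M_\al$ be the closure
of $L^\infty(\T^2)$, acting by multiplication, in the space of bounded
operators from $H^\al(\T^2)$ to $H^{-\al}(\T^2)$. Its norm is
\[
\|V\|_{\M_\al}=\sup\big\{\|Vf\|_{H^{-\al}}:\ \|f\|_{H^\al}\le1\big\}.
\]

\begin{proposition}\label{PROP:V}
Let $0<\al\le\frac14$ and $T=\frac{\al}{2\be^2}$. Let
$z\in C([0,T];L^2(\T^2))$ be real-valued and deterministic, and put
$V_N=e^{i\be z}\Theta_N$. Then
\begin{equation}\label{rate}
\|V_M-V_N\|_{L^2(\Omega;L^2([0,T];\M_\al))}\les N^{-\al/8}
\end{equation}
for all integers $M\ge N\ge1$. In particular, $V_N$ converges in this space
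to a limit $V$.
\end{proposition}

The reason is that $|V_N|=\g_N$ is deterministic and, for short times, grows
only like a small power of $N$. This crude bound suffices whenever the input
or the output of the operator has frequency above $N^{1/5}$. What remains
involves so few Fourier coefficients of $V_M-V_N$ that we can add up their
$L^2(\Omega)$-norms. The factor $e^{i\be z}$ has modulus one and affects
neither step. We use it to absorb the initial data.

\subsection{Main result}

The renormalized equation is
\begin{equation}\label{RSSG}
\begin{cases}
\dt^2u_N+(1-\Delta)u_N+\g_N\sin(\be u_N)=\PP_N\xi\\
(u_N,\dt u_N)|_{t=0}=(u_0,u_1),
\end{cases}
\end{equation}
understood in the Duhamel sense, with real deterministic data in
$\HH^s=H^s(\T^2)\times H^{s-1}(\T^2)$. For each $0<\s<1$, fix any
$\s$-admissible pair $(q,r)$, that is,
\begin{equation}\label{adm}
2\le q\le\infty,\qquad 2\le r<\infty,\qquad
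\frac1q+\frac2r=1-\s,\qquad \frac2q+\frac1r\le\frac12.
\end{equation}
The energy spaces and the Strichartz space of \cite{ORSW} are
\[
Y^\rho(T)=C([0,T];H^\rho)\cap C^1([0,T];H^{\rho-1}),
\qquad
X^\s(T)=Y^\s(T)\cap L^q([0,T];L^r).
\]

\begin{theorem}\label{THM:main}
Let $\be\in\R\setminus\{0\}$, $s>0$, and $(u_0,u_1)\in\HH^s$.
Let $0<\s<1$ with $\s\le s$, and put
\[
T_*=\frac1{8\be^2},\qquad \tau=\min\Big(T_*,\frac1{r\be^2}\Big).
\]
\begin{itemize}
\item[\textup{(i)}]
Almost surely, for all $N\in\N$ and $T>0$, the problem \eqref{RSSG} has a
unique solution $u_N$ in $\Psi_N+X^\s(T)$.

\item[\textup{(ii)}]
There is a process $u$ such that $u_N\to u$ in probability in
$C([0,T_*];H^{-\eps}(\T^2))$ for every $\eps>0$.

\item[\textup{(iii)}]
Almost surely, $u\in\Psi+X^\s(\tau)$. Moreover, $u_N-\Psi_N\to u-\Psi$ in
probability in $X^\s(\tau)$.
\end{itemize}
\end{theorem}

Taking $\s=\min(s,1-\eps)$ gives \cite[Theorem~1.2]{ORSW}. The events
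$\Omega_N(T)$ of that theorem can be taken to have probability one, and its
stopping time can be taken to be the constant $\tau$. The proof also
identifies $u$ through the limiting equation; see \eqref{limit}.

Several ingredients are borrowed. We expand around $\Psi_N$ as in
\cite{DPD, GKO, ORSW}, and we use the usual formula for the second moment of
the chaos \cite{LRV}. Playing a slowly divergent deterministic bound against
a polynomial rate in $L^2(\Omega)$ is in the spirit of Nelson's estimate
\cite{Nelson}. Viewing a rough potential as a multiplier between Sobolev
spaces is classical \cite{MS}; see \cite[Section~9.3]{Chen} for a recent use
with linear wave equations. That a bounded Lipschitz nonlinearity yields a
pathwise a priori bound was exploited for the damped model in \cite{GHOZ}.
What appears to be new is the proof of Proposition~\ref{PROP:V}, and the
observation that this proposition reduces the theorem to an energy estimate
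for all $s>0$.

\begin{remark}\label{REM:eps}
As in \cite{ORSW}, the time in (iii) depends on $\s$: the proof there
requires $T<8\pi\al/\be^2$ with $\al<\min(\s,1-\s)$. For $s\ge1$, the
statement in \cite{ORSW} could also be read as asking for one time that
serves all $\s<1$. This stronger assertion does not follow from the argument
there, but it is true: one has $u\in\Psi+X^\s(T_*)$. We prove it in
Appendix~\ref{SEC:A}, which is not used for Theorem~\ref{THM:main}.
\end{remark}

\begin{remark}
The constants are not optimal. In particular, Proposition~\ref{PROP:V} does
not reach the regularity threshold $\al>\be^2T/(8\pi)$ of
\cite[Proposition~1.1]{ORSW}. Local well-posedness does not require that
threshold.
\end{remark}

\noindent
{\bf Notations:}
We give $\T^2$ the Lebesgue measure of total mass one, so that
$f=\sum_n\ft f(n)e^{in\cdot x}$ and
$\|f\|_{H^\rho}=\|\jb{n}^\rho\ft f(n)\|_{\ell^2}$.
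The sharp projection onto the frequencies $|n|\le K$ is denoted by $\Pi_K$.
We abbreviate $L^p([0,T];B)$ to $L^p_TB$, and $C([0,T];B)$ to $C_TB$.
Implicit constants may depend on $\al,\be,\chi$, the exponents, and the
length of the time interval, but never on $N$, $M$, or $\omega$.

\section{On the imaginary chaos as a multiplier}\label{SEC:2}

\subsection{A preliminary estimate}

\begin{lemma}\label{LEM:mult}
For $D\in L^\infty(\T^2)$, $\al>0$, and $K\ge1$, we have
\[
\|D\|_{\M_\al}\le 2K^{-\al}\|D\|_{L^\infty}+\sum_{|k|\le2K}|\ft D(k)|.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{H^\al}\le1$ and write
\[
Df=D\,(1-\Pi_K)f+(1-\Pi_K)(D\,\Pi_Kf)+\Pi_K(D\,\Pi_Kf).
\]
The operator $1-\Pi_K$ has norm at most $K^{-\al}$ from $H^\al$ to $L^2$, and
also from $L^2$ to $H^{-\al}$. Hence each of the first two terms has
$H^{-\al}$-norm at most $K^{-\al}\|D\|_{L^\infty}$. Only the modes
$|k|\le2K$ of $D$ contribute to the third term, so its $L^2$-norm is at most
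$\sum_{|k|\le2K}|\ft D(k)|$.
\end{proof}

In particular, on bounded subsets of $L^\infty$, convergence in $L^2$ implies
convergence in $\M_\al$. Thus $V_N$ is a strongly measurable $\M_\al$-valued
function of $(\omega,t)$.

\subsection{Convergence of the stochastic objects}

The following fact is standard; see \cite{GKO} for a stronger version.

\begin{lemma}\label{LEM:Psi}
Almost surely, $\Psi_N\to\Psi$ in $C_TH^{-\eps}$ for all $T,\eps>0$.
\end{lemma}

\begin{proof}
By the addition formula for the sine in \eqref{Psi},
$\jb{n}|\ft\Psi(t,n)|$ is at most the sum of the moduli of the martingales
$\int_0^t\cos(t'\jb{n})\,dB_n$ and $\int_0^t\sin(t'\jb{n})\,dB_n$.
Doob's inequality therefore gives
\[
\E\sum_{n}\jb{n}^{-2\eps}\sup_{t\le T}|\ft\Psi(t,n)|^2
\les \sum_n\jb{n}^{-2-2\eps}<\infty.
\]
The series on the left is thus almost surely finite, and we conclude by
dominated convergence in $n$. Countably many $T$ and $\eps$ suffice.
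\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:V}]
By telescoping along $N,2N,4N,\dots$, we may assume that $N\le M\le2N$.
Fix $t\le T$ and omit it from the notation. We apply Lemma~\ref{LEM:mult} to
$D=V_M-V_N$.

\smallskip\noindent
$\bullet$ {\bf Step 1:} the pointwise bound.
For $N_1,N_2\in\{N,M\}$, \eqref{Psi} gives
$\E[\Psi_{N_1}(x)\Psi_{N_2}(y)]=\Gamma_{N_1,N_2}(x-y)$, where
\[
\Gamma_{N_1,N_2}(x)=\sum_n\chi_{N_1}(n)\chi_{N_2}(n)\,c_n\,e^{in\cdot x},
\qquad
0\le c_n=\E|\ft\Psi(n)|^2\le\frac{t}{4\pi^2\jb{n}^2}.
\]
There are $8j$ lattice points with $\max(|n_1|,|n_2|)=j\ge1$, so
$\sum_{|n|\le N/2}\jb{n}^{-2}\le 9+8\log N$. The sum over
$N/2<|n|\le2N$ is $O(1)$. Since $\frac8{4\pi^2}<\frac14$ and
$\be^2t\le\frac\al2$, we obtain
\begin{equation}\label{sup}
e^{\be^2|\Gamma_{N_1,N_2}(x)|}\les N^{\al/8},
\qquad\text{and hence}\qquad
\|D\|_{L^\infty}\le\g_M+\g_N\les N^{\al/16}.
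\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 2:} the second moment.
A centered Gaussian variable $X$ satisfies $\E e^{iX}=e^{-\frac12\E X^2}$.
Therefore
$\E[\Theta_{N_1}(x)\overline{\Theta_{N_2}(y)}]
=e^{\be^2\Gamma_{N_1,N_2}(x-y)}$, and
\[
\E\big[D(x)\overline{D(y)}\big]=e^{i\be(z(x)-z(y))}R(x-y),
\qquad
R=\sum_{L\in\{N,M\}}\big(e^{\be^2\Gamma_{L,L}}-e^{\be^2\Gamma_{N,M}}\big).
\]
The Fourier coefficients of $\Gamma_{L,L}-\Gamma_{N,M}$ are $O(\jb{n}^{-2})$
and vanish for $|n|\le N/2$. By the mean value theorem, \eqref{sup}, and
Plancherel's identity, every $k\in\Z^2$ satisfies
\begin{equation}\label{second}
\E|\ft D(k)|^2\le\|R\|_{L^1}\le\|R\|_{L^2}
\les N^{\al/8}\Big(\sum_{|n|>N/2}\jb{n}^{-4}\Big)^{1/2}
\les N^{\al/8-1}.
\end{equation}

Now take $K=N^{1/5}$ in Lemma~\ref{LEM:mult}. By \eqref{sup} and
\eqref{second},
\[
\big(\E\|D\|_{\M_\al}^2\big)^{1/2}
\les N^{\al/16}\big(K^{-\al}+K^2N^{-1/2}\big)
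= N^{\al/16}\big(N^{-\al/5}+N^{-1/10}\big)
\les N^{-\al/8}.
\]
This holds uniformly in $t\le T$, which proves \eqref{rate}. Since $V_1$ is
bounded, the sequence lies in $L^2(\Omega;L^2_T\M_\al)$ and converges there.
\end{proof}

\section{Proof of the main result}\label{SEC:3}

\subsection{Deterministic estimates}

The symbols of $\jb{\nabla}S(t)$ and $\dt S(t)$ are bounded by $1$. This
gives the energy estimate
\begin{equation}\label{energy}
\|\I F\|_{Y^\rho(t)}\le 2\int_0^t\|F(t')\|_{H^{\rho-1}}\,dt',
\end{equation}
where $\|w\|_{Y^\rho(t)}=\|w\|_{C_tH^\rho}+\|\dt w\|_{C_tH^{\rho-1}}$.
We need one nonlinear estimate.

\begin{lemma}\label{LEM:exp}
For real-valued $v,w\in H^{3/4}(\T^2)$, we have
\[
\|e^{i\be v}-e^{i\be w}\|_{H^{1/4}}
\les\big(1+\|w\|_{H^{3/4}}\big)\|v-w\|_{H^{3/4}}.
\]
In particular, $\|e^{i\be v}\|_{H^{1/4}}\les1+\|v\|_{H^{3/4}}$.
\end{lemma}

\begin{proof}
Let $\dl_hf=f(\cdot+h)-f$. Plancherel's identity and scaling in $h$ show that
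\begin{equation}\label{diff}
\|f\|_{H^{1/4}}^2\sim\|f\|_{L^2}^2
+\int_{\R^2}\|\dl_hf\|_{L^2}^2\,\frac{dh}{|h|^{5/2}}.
\end{equation}
Put $d=v-w$ and $g=e^{i\be v}-e^{i\be w}=e^{i\be w}(e^{i\be d}-1)$.
Pointwise, $|g|\le|\be||d|$ and
$|\dl_hg|\le|\be||\dl_hd|+\be^2|d||\dl_hw|$.
H\"older's inequality and the embedding $H^{1/2}\subset L^4$ give
\[
\|\dl_hg\|_{L^2}\les\|\dl_hd\|_{L^2}
+\|d\|_{H^{1/2}}\|\dl_h\jb{\nabla}^{1/2}w\|_{L^2}.
\]
By \eqref{diff},
$\|g\|_{H^{1/4}}\les\|d\|_{H^{1/4}}+\|d\|_{H^{1/2}}\|w\|_{H^{3/4}}$.
For the last claim, take $w=0$.
\end{proof}

\begin{lemma}\label{LEM:stab}
Let $0<\al\le\frac14$ and $T,\ld>0$. Suppose that $V,V'\in L^2_T\M_\al$ have
norm at most $\ld$, and that $w,w'\in Y^{1-\al}(T)$ are real-valued and solve
\[
w=-\I\Im(Ve^{i\be w}),\qquad w'=-\I\Im(V'e^{i\be w'}).
\]
Then $\|w-w'\|_{Y^{1-\al}(T)}\le C_\ld\|V-V'\|_{L^2_T\M_\al}$, where $C_\ld$
depends only on $\ld$, $\be$, and $T$.
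\end{lemma}

\begin{proof}
Put $A=1+\|w'\|_{Y^{1-\al}(T)}$ and write
\[
Ve^{i\be w}-V'e^{i\be w'}=(V-V')e^{i\be w'}+V(e^{i\be w}-e^{i\be w'}).
\]
Since $H^{1/4}\subset H^\al$ and $H^{1-\al}\subset H^{3/4}$, the estimate
\eqref{energy} and Lemma~\ref{LEM:exp} give
\[
\|w-w'\|_{Y^{1-\al}(t)}\les A\|V-V'\|_{L^2_T\M_\al}
+A\int_0^t\|V(t')\|_{\M_\al}\|w-w'\|_{Y^{1-\al}(t')}\,dt'
\]
for $t\le T$. By Gronwall's inequality,
\begin{equation}\label{gron}
\|w-w'\|_{Y^{1-\al}(T)}\le CAe^{CA\ld}\|V-V'\|_{L^2_T\M_\al}.
\end{equation}
To bound $A$, apply \eqref{gron} with $(V',w')$ as the first pair and $(0,0)$
as the second. This gives $A\le1+C\ld e^{C\ld}$.
\end{proof}

Two linear facts relate the energy spaces to $X^\s(T)$. First, \eqref{adm}
gives $1-\frac2r\ge\s$, so the Sobolev embedding $H^{1-2/r}\subset L^r$ yields
the continuous inclusion
\begin{equation}\label{embed}
Y^{1-2/r}(T)\subset X^\s(T).
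\end{equation}
Second, the classical homogeneous Strichartz estimate states that, under
\eqref{adm} and for any $T>0$, the free solution satisfies
\begin{equation}\label{free}
z(t)=\dt S(t)u_0+S(t)u_1,\qquad
\|z\|_{X^\s(T)}\les\|(u_0,u_1)\|_{\HH^\s}.
\end{equation}
See \cite{GV, KT} for $\R^2$ and \cite[Section~3]{GKO} for the passage to
$\T^2$ by finite speed of propagation. The mass term can be treated as a
source in $L^1_TH^{\s-1}$. We use \eqref{free} only to know that $z$ belongs
to the space named in the theorem.

\subsection{Local well-posedness}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $z$ be the free solution in \eqref{free}, and let
$V_N=e^{i\be z}\Theta_N$. With $u_N=\Psi_N+z+w_N$, the problem \eqref{RSSG}
becomes
\begin{equation}\label{wN}
w_N=-\I\Im(V_Ne^{i\be w_N}).
\end{equation}

(i) We work on the almost sure event that all the $\Psi_N$ are continuous.
Fix $N$ and $T$. The map $w\mapsto\Im(V_N(t)e^{i\be w})$ is bounded and
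globally Lipschitz on $L^2(\T^2;\R)$, uniformly in $t\le T$. Picard iteration
gives a unique solution $w_N\in C_TL^2$ of \eqref{wN}, which is a measurable
function of $\Psi_N|_{[0,T]}$. By \eqref{energy}, $w_N\in Y^1(T)$. Hence
$z+w_N\in X^\s(T)$ by \eqref{embed} and \eqref{free}. Uniqueness in this
class follows from $X^\s(T)\subset C_TL^2$.

\smallskip
(ii) and (iii). Let $0<\al\le\frac14$ and $T=\frac{\al}{2\be^2}$. For
$\dl,\ld>0$, Lemma~\ref{LEM:stab} and Chebyshev's inequality give
\[
P\big(\|w_M-w_N\|_{Y^{1-\al}(T)}>\dl\big)
\le\frac{2}{\ld^2}\sup_{L\in\N}\E\|V_L\|_{L^2_T\M_\al}^2
+\frac{C_\ld^2}{\dl^2}\,\E\|V_M-V_N\|_{L^2_T\M_\al}^2.
\]
Let $M,N\to\infty$ and then $\ld\to\infty$. By Proposition~\ref{PROP:V}, the
sequence $w_N$ is Cauchy in probability in $Y^{1-\al}(T)$, and so it
converges in probability.

For $\al=\frac14$, we obtain a limit $w\in Y^{3/4}(T_*)$. Together with
Lemma~\ref{LEM:Psi}, this proves (ii) with $u=\Psi+z+w$. For
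$\al=\min(\frac14,\frac2r)$, we have $T=\tau$, and the limit must be the
restriction of $w$ to $[0,\tau]$. Now \eqref{embed} and \eqref{free} give
(iii).
\end{proof}

Along a subsequence, $V_N\to V$ in $L^2_{T_*}\M_{1/4}$ and $w_N\to w$ in
$Y^{3/4}(T_*)$ almost surely. By Lemma~\ref{LEM:exp} and \eqref{energy}, we
can pass to the limit in \eqref{wN}:
\begin{equation}\label{limit}
w=-\I\Im(Ve^{i\be w}).
\end{equation}
By Lemma~\ref{LEM:stab}, this equation has no other solution in
$Y^{3/4}(T_*)$.

\begin{remark}
The triviality result \cite[Proposition~1.4]{ORSW} also follows. Omitting
$\g_N$ from \eqref{RSSG} replaces $V_N$ by $\g_N^{-1}V_N$ in \eqref{wN}.
Since $\g_N\ge1$ and $\g_N(t)\to\infty$ for each $t>0$,
Proposition~\ref{PROP:V} and dominated convergence give $\g_N^{-1}V_N\to0$
in $L^2(\Omega;L^2_{T_*}\M_{1/4})$. By Lemma~\ref{LEM:stab} with
$(V',w')=(0,0)$, the unrenormalized solutions converge in probability in
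$C_{T_*}H^{-\eps}$ to the linear solution $\Psi+z$.
\end{remark}

\appendix

\section{A common time for all regularities}\label{SEC:A}

Here we prove the strengthening announced in Remark~\ref{REM:eps}.
Throughout, $T=T_*$ and $\al=\frac14$.

\begin{proposition}\label{PROP:A}
Almost surely, $w\in Y^\rho(T_*)$ for every $\rho<1$. Consequently,
$u\in\Psi+X^\s(T_*)$ for all $0<\s<1$ with $\s\le s$.
\end{proposition}

The proof uses the independence of $w_N$ from the noise at frequencies above
$N$, an idea of Bringmann \cite{Bring}. It also uses a standard lattice point
count; compare \cite[Lemma~3.12]{BR}. A related smoothing effect for the
chaos itself was found in \cite{Zine}.

\begin{lemma}\label{LEM:count}
For $N\ge2$, $m\in\Z^2$, $f\in L^2([0,T])$, and any fixed choice of signs,
\[
\sum_{N<|n|\le4N}\bigg|\int_0^Te^{it(\pm\jb{m+n}\pm\jb{n})}f(t)\,dt\bigg|^2
\les N^2\big(\jb{m}^{-1/2}+N^{-1/2}\big)\|f\|_{L^2}^2.
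\]
\end{lemma}

\begin{proof}
The function $g(\mu)=\int_0^Te^{it\mu}f(t)\,dt$ satisfies
\[
\sum_{j\in\Z}\sup_{[j,j+1]}|g|^2\les\|g\|_{H^1(\R)}^2\les\|f\|_{L^2}^2.
\]
So it suffices to show that, uniformly in $\mu$, at most
$CN^2(\jb{m}^{-1/2}+N^{-1/2})$ of the $n$ in the sum satisfy
$|\jb{m+n}\pm\jb{n}-\mu|\le1$. We may assume $m\ne0$. The unit squares
centered at these $n$ lie in
\[
\big\{y\in\R^2:\ N/2\le|y|\le5N,\ \ \big||m+y|\pm|y|-\mu\big|\le5\big\}.
\]
Fix $|y|$ and let $\theta$ be the angle between $y$ and $m$. On this set,
$|m+y|^2=|m|^2+|y|^2+2|m||y|\cos\theta$ stays in an interval of length
$O(N+|m|)$. Thus $\cos\theta$ stays in an interval of length
$O(|m|^{-1}+N^{-1})$, and $\theta$ in a set of measure
$O(|m|^{-1/2}+N^{-1/2})$. Integrating in polar coordinates gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:A}]
Let $N=2^j$ with $j\ge1$. We write $C_\omega$ for almost surely finite
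constants independent of $j$. By \eqref{rate}, the sum
$\sum_jN^{1/64}\|V_{2N}-V_N\|_{L^2_T\M_{1/4}}$ has finite expectation.
Lemma~\ref{LEM:stab} then gives
\begin{equation}\label{A1}
A_N:=1+\|w_N\|_{Y^{3/4}(T)}\le C_\omega,
\qquad
\|w_{2N}-w_N\|_{Y^{3/4}(T)}\le C_\omega N^{-1/64}.
\end{equation}
We will show that
\begin{equation}\label{A2}
\|w_{4N}-w_{2N}\|_{Y^1(T)}\le C_\omega\, j^2.
\end{equation}
Interpolating between \eqref{A1} and \eqref{A2}, the increments are summable
in $Y^\rho(T)$ for every $\rho<1$. With \eqref{embed} and \eqref{free}, this
proves the proposition.

\smallskip\noindent
$\bullet$ {\bf Step 1:} conditioning.
Let $M\in\{2N,4N\}$, and let $\GG$ be the $\s$-algebra generated by
$\{B_n\}_{|n|\le N}$. Then $w_N$ is $\GG$-measurable, and
$\psi=\Psi_M-\Pi_N\Psi$ has frequencies in $N<|n|\le4N$ and is independent of
$\GG$. We can therefore write
\[
U_M:=V_Me^{i\be w_N}=U\,e^{i\be\psi+\frac{\be^2}2\E\psi^2},
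\]
where $U$ is bounded, $\GG$-measurable, and the same for both values of $M$.
By \eqref{sup} and \eqref{A1},
\[
\|V_Me^{i\be w_M}-U_M\|_{C_TL^2}\les N^{1/64}\|w_M-w_N\|_{C_TL^2}\le C_\omega.
\]
When we subtract the equations \eqref{wN} for $w_{4N}$ and $w_{2N}$, the term
$U$ cancels. So \eqref{A2} reduces to
$\|\I(U_M-U)\|_{Y^1(T)}\le C_\omega j^2$. For an interval $J\subset[0,T]$,
put $Q_JF=\int_Je^{\pm it\jb{\nabla}}F(t)\,dt$. It suffices to prove, for each
sign, that
\begin{equation}\label{A3}
Q^*:=\sup_{t\le T}\|Q_{[0,t]}(U_M-U)\|_{L^2}\le C_\omega\, j^2.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 2:} a fixed interval.
Let $\psi'$ be a copy of $\psi$ independent of $\xi$. For space-time points
$p,p'$, put $G(p,p')=\be^2\E[\psi(p)\psi(p')]$. Given $\GG$, the centered
fields $U_M-U$ and $\be U_M\psi'$ have covariances
\[
U(p)\overline{U(p')}\,(e^{G}-1)
\qquad\text{and}\qquad
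U(p)\overline{U(p')}\,Ge^{G}.
\]
The power series of $Ge^G-(e^G-1)$ has non-negative coefficients, and
pointwise powers of $G$ are positive semidefinite. Hence the second
covariance dominates the first. Apply this to each Fourier coefficient of
$Q_J$, and then use It\^o's isometry for $\psi'$. Writing $\E_\GG$ for the
conditional expectation, we get
\begin{align*}
&\E_\GG\|Q_J(U_M-U)\|_{L^2}^2\le\be^2\,\E_\GG\|Q_J(U_M\psi')\|_{L^2}^2\\
&\quad\les\frac1{N^2}\,\E_\GG\sum_{m}\sum_{N<|n|\le4N}\int_0^T
\bigg|\int_{J\cap[t',T]}e^{\pm it\jb{m+n}}\sin((t-t')\jb{n})\,
\ft U_M(t,m)\,dt\bigg|^2dt'\\
&\quad\les\E_\GG\int_J\Big(\|U_M(t)\|_{H^{-1/4}}^2
+N^{-1/2}\|U_M(t)\|_{L^2}^2\Big)dt\\
&\quad\les A_N^2\,\E_\GG\int_J\Big(\|V_M(t)\|_{\M_{1/4}}^2+1\Big)dt.
\end{align*}
The third inequality is Lemma~\ref{LEM:count}. The last one follows from
Lemma~\ref{LEM:exp} and \eqref{sup}.

\smallskip\noindent
$\bullet$ {\bf Step 3:} the supremum in time.
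We use the Rademacher--Menshov argument. Let $\mathcal D_\ell$ be the
partition of $[0,T]$ into $2^\ell$ equal intervals. Each $[0,t]$ splits into
at most one interval from each of $\mathcal D_0,\dots,\mathcal D_j$ and a
remainder of length at most $T/N$. The remainder contributes $O(1)$ by
\eqref{sup}. By the Cauchy--Schwarz inequality,
\[
(Q^*)^2\les1+j\sum_{\ell=0}^j\sum_{J\in\mathcal D_\ell}
\|Q_J(U_M-U)\|_{L^2}^2.
\]
Since $A_N$ is $\GG$-measurable, Step 2 and Proposition~\ref{PROP:V} give
$\E[(Q^*/A_N)^2]\les j^2$. Therefore $\sum_jj^{-4}(Q^*/A_N)^2<\infty$ almost
surely. Together with \eqref{A1}, this proves \eqref{A3}.
\end{proof}

\end{document}
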